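\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}[equation]{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Eb}{\overline{\mathrm{E}}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\C}{\mathrm{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
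\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}

\title{On the $\EO$-orientation order of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least $d$ such that $d$ copies of any complex vector bundle
add up to an $\EO$-orientable bundle. At height $(p-1)k$ the answer is $p^k$,
as conjectured by Bhattacharya and Chatham. We also bound this number for the
fixed points of Morava $\E$-theory under any finite subgroup of the stabilizer
group, and show that the bound is always attained at the prime $2$. Over an
algebraically closed field our orientations are $\mathbb{E}_\infty$. The upper
bounds come from the chromatic tower of the spectrum of units, and the lower
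bound at odd primes comes from the Tate construction for the circle. As
applications we obtain periodicity and vanishing theorems at all primes.
\end{abstract}

\maketitle

\section{Introduction}

A ring spectrum $R$ orients a vector bundle $\xi$ when the Thom spectrum of
$\xi$ carries an $R$-Thom class. A bundle without such a class may acquire one
after it is added to itself several times. Following Bhattacharya and Chatham
\cite{BC}, we call the least number of copies required the \emph{orientation
order} $\Theta(\xi,R)$. The tautological line bundle $\gamma$ over $\CP^\infty$
is the hardest complex bundle to orient: for an $\mathbb{E}_\infty$-ring $R$,
the order of any other divides $\Theta(\gamma,R)$ \cite[\S2]{BC}.

\begin{ex}
Complex orientable theories are those with $\Theta(\gamma,R)=1$. For real
$\mathrm{K}$-theory the order is $2$. For topological modular forms localized
at $2$, the bundle $8\gamma$ is orientable \cite{Bauer}.
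\end{ex}

The last two examples have analogues at every height. Let $\Gamma$ be a formal
group of height $n$ over a perfect field $\FF$ of characteristic $p$, and let
$\E_\Gamma$ be its Morava $\E$-theory. A subgroup $\C_p\subset\Aut(\Gamma)$,
which can exist only if $p-1$ divides $n$, determines an \emph{$\EO$-theory}
\[ \EO_\Gamma \coloneqq \E_\Gamma^{h\C_p}. \]
For $n=(p-1)k$, the main theorem of \cite{BC} says that
$\Theta(\gamma,\EO_\Gamma)$ divides $p^{p^k-1}$. Our first result gives the
exact value and proves \cite[Conjecture~1.13]{BC}.

\begin{main}\label{main1}
For every prime $p$ and every $\EO$-theory of height $(p-1)k$,
\[ \Theta(\gamma,\EO_\Gamma)=p^k. \]
\end{main}

The method applies to all finite subgroups of the extended stabilizer group
$\Aut(\FF,\Gamma)$.

\begin{main}\label{main2}
Let $G\subset\Aut(\FF,\Gamma)$ be finite, and let $p^m$ be the exponent of a
Sylow $p$-subgroup of $G\cap\Aut(\Gamma)$. Suppose that $m\geq1$, and write
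$n=(p-1)k$.
\begin{enumerate}[(a)]
\item The sum of $p^{k+m-1}$ copies of any complex vector bundle is
$\E_\Gamma^{hG}$-orientable.
\item The order $\Theta(\gamma,\E_\Gamma^{hG})$ is divisible by $p^k$.
\item If $p=2$ or $m=1$, then $\Theta(\gamma,\E_\Gamma^{hG})=p^{k+m-1}$.
\end{enumerate}
\end{main}

When $m=0$ the order is $1$ (Lemma~\ref{reduce}), so at the prime $2$ this
determines the orientation order for every finite group at every height.

We deduce (a) from a structured statement. Write $\MU[d]$ for the
$\mathbb{E}_\infty$ Thom spectrum of $d$ times the universal bundle over
$\mathrm{BU}$.

\begin{main}\label{main3}
In the situation of Main Theorem~\ref{main2}, suppose that $\FF$ is
algebraically closed and $G\subset\Aut(\Gamma)$. Then there is a map of
$\mathbb{E}_\infty$-rings
\[ \MU[p^{k+m-1}]\longrightarrow \E_\Gamma^{hG}. \]
\end{main}

To prove this for a $p$-group $G$, we regard the complex $J$-homomorphism as a
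$G$-equivariant map $\bu\to\Sigma\gl\E_\Gamma$. Such maps form a module over
the representation ring of $G$. Each of the $n+1$ chromatic layers of
$\gl\E_\Gamma$ becomes a retract of an induced $G$-spectrum after applying
$\map(\bu,-)$. It follows that $J$ is annihilated by the Euler class of any
$n$-dimensional representation (Theorem~\ref{annihilator}). It is also
annihilated by the regular representation, and these two relations give the
bound.

For the lower bound at odd primes, we show that an orientation of $d\gamma$
forces an Euler class of complex dimension $(p-1)(d-1)$ to be a transfer
(Corollary~\ref{euler-Cp}). A gap in Tate cohomology rules this out for
$d=p^{k-1}$ (Proposition~\ref{gap}). Neither argument requires knowing the
homotopy fixed point spectral sequence. The proofs also yield the following.

\begin{cor}\label{application}
Let $n=(p-1)k$.
\begin{enumerate}[(a)]
\item For $\C_{p^m}\subset\Aut(\Gamma)$ with $m\ge1$, the spectrum
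$\E_\Gamma^{h\C_{p^m}}$ is $2p^{k+m}$-periodic.
\item The $\C_p$-Tate spectral sequence of $\E_\Gamma$ vanishes from page
$2(p-1)(p^k-1)+2$ onward.
\end{enumerate}
\end{cor}

\begin{rmk}
Chatham proved the case $k=1$ of Main Theorem~\ref{main1}
\cite[Corollary~1.6]{Chatham}. The case $p=2$ follows from work of Kitchloo and
Wilson \cite{KW} and of Hahn and Shi \cite{HS}. The new cases are those with
$p$ odd and $k\geq2$, for which the recent account in \cite{CHO} records the
bound $p^{p^k-1}$.
\end{rmk}

\begin{rmk}
For larger groups at $p=2$, Duan, Li and Shi \cite[Theorem~8.4]{DLS} bound the
orientation order of real bundles. For $G=\C_{2^m}$ their bound is
$2^{m+1+m2^{m-1}(2^n-1)}$. Twice a real bundle is complex, so Main
Theorem~\ref{main2} lowers this to $2^{n+m}$. At $p=2$,
Corollary~\ref{application}(a) is due to Duan, Hill, Li, Liu, Shi, Wang and Xu
\cite{DHL}, and (b) is contained in \cite{HS}. At odd primes, (b) bounds the
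vanishing line asked for in \cite[\S1]{DLS} in the case of $\C_p$.
\end{rmk}

\begin{rmk}
Comparing $\gl R$ with its chromatic localization in order to build
orientations is the strategy of Ando, Hopkins and Rezk \cite{AHR}. We combine
it with the nilpotence filtration of Mathew, Naumann and Noel \cite{MNN} and
with the $\mathbb{E}_\infty$-orientations of Burklund, Schlank and Yuan
\cite{BSY}. Our lower bound at $p=2$ uses the computation of \cite{HS} and,
when $m\geq2$, a theorem of Meier, Shi and Zeng \cite{MSZ}.
\end{rmk}

We do not prove that our bound is sharp when $p$ is odd and $m\geq2$.
Lemma~\ref{relation} reduces this remaining case to the failure of a single
periodicity.

\begin{conjecture}\label{conj}
The equality in Main Theorem~\ref{main2}(c) holds for all $p$ and $m\geq1$.
\end{conjecture}

\section{A brief review of equivariant orientation theory}

In this section we fix our conventions and reduce Main Theorem~\ref{main2} to
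$p$-groups and algebraically closed fields.

\begin{notation}
The following is in force throughout.
\begin{itemize}
\item We write $\E$ for $\E_\Gamma$ and $\WW$ for the Witt vectors of $\FF$.
The ring $\E_0$ is regular local of dimension $n$ with maximal ideal $\m$, and
$u\in\E_2$ is a unit.
\item A \emph{$G$-spectrum} is a functor from $BG$ to spectra, and $[X,Y]^G$
is the group of $G$-maps. Connectivity, truncation and localization refer to
underlying spectra. The spectra $\Sp$, $\ku$ and $\bu=\tau_{\geq2}\ku$ carry
the trivial action.
\item Representations are complex. We write $R(G)$ for the representation
ring, $\widetilde R(G)$ for its augmentation ideal, $\rho$ for the regular
representation, and $\bar\rho=\rho-1$. The letter $\lambda$ denotes a faithful
character of a cyclic group, and $e(V)=\sum_i(-1)^i\Lambda^iV\in R(G)$.
\item The map $a_V\colon S^0\to S^V$ is the inclusion. We use the same name
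for its image in $[\Sp,\E\sm S^V]^G=[S^{-V},\E]^G$.
\item The circle group is $\TT$ and its standard character is $L$. It acts
trivially on $\E$.
\end{itemize}
\end{notation}

\subsection{Transfers and norms}
For a finite group $G$ there is a transfer $\tr\colon[X,Y]\to[X,Y]^G$. It
commutes with composition by $G$-maps on either side, and the underlying map of
$\tr(f)$ is $\sum_g gfg^{-1}$. We call a map in its image \emph{a transfer}.
A transfer factors through $G_+\sm Y$, so it induces zero on Tate spectra.

\begin{defn}
A $G$-spectrum is \emph{weakly induced} if its identity map is a transfer.
\end{defn}

\begin{lem}\label{induced}
\leavevmode
\begin{enumerate}[(a)]
\item Let $Y$ be weakly induced. A $G$-map that factors through $Y$ is a
transfer, and a $G$-map to $Y$ is null if its underlying map is null.
\item Let $A$ be a commutative ring in $G$-spectra such that $\sum_g gb$ is a
unit for some $b\in\pi_0A$. Then every $A$-module in $G$-spectra is weakly
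induced.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mathrm{id}_Y=\tr(\phi)$, then $f=\tr(\phi f)$ for each $G$-map $f$ to $Y$.
This gives (a). In (b), the transfer of multiplication by $b$ is an
equivalence, and we compose it with its inverse.
\end{proof}

Since $G\subset\Aut(\FF,\Gamma)$ acts on $\E$ by $\mathbb{E}_\infty$-maps,
there is an equivariant $\mathbb{E}_\infty$-map $\E^{\sm G}\to\E$ which is $g$
on the factor indexed by $g$. A map $X\to\E\sm Y$ therefore has a \emph{norm},
which is a $G$-map $X^{\sm G}\to\E\sm Y^{\sm G}$.

\subsection{Orientations and periodicities}
Let $\xi$ be a virtual bundle of dimension zero over a connected space, and
give its Thom spectrum $\mathrm{M}\xi$ the trivial action. An
$\E^{hG}$-Thom class is the same as a $G$-map $\mathrm{M}\xi\to\E$ which
restricts to a unit of $\E_0$ on the bottom cell.

Similarly, we call $W\in\widetilde R(G)$ a \emph{periodicity} if there is a
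$G$-map $S^W\to\E$ whose underlying class is a unit. Equivalently,
$\E\sm S^W\simeq\E$ as $\E$-modules in $G$-spectra. The periodicities form a
subgroup of $\widetilde R(G)$.

\begin{lem}\label{reduce}
Let $P$ be a Sylow $p$-subgroup of $G_0=G\cap\Aut(\Gamma)$.
\begin{enumerate}[(a)]
\item A bundle is $\E^{hG}$-orientable if and only if it is
$\E^{hP}$-orientable.
\item Replacing $\FF$ by a perfect extension $\FF'$ changes neither the
$\E^{hP}$-orientable bundles nor the periodicities of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi_0\E^{hP}\to\FF$ is onto, because the norm of $c\in\E_0$ reduces to
$\bar c^{\,|P|}$ and $\FF$ is perfect.

(a) Thom classes restrict to subgroups. Conversely, let $U$ be a
$P$-equivariant Thom class. After rescaling $U$ by a unit of $\pi_0\E^{hP}$, its
value on the bottom cell reduces to an element $c\in\FF$ with
$\mathrm{Tr}_{\FF/\FF^G}(c)\neq0$. The value of $\tr_P^G(U)$ then reduces to
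$[G_0:P]\,\mathrm{Tr}_{\FF/\FF^G}(c)\neq0$.

(b) Let $\E'$ be the theory over $\FF'$. One direction follows from the
equivariant ring map $\E\to\E'$. For the other, lift an $\FF$-basis of $\FF'$
to $\pi_0(\E')^{hP}$. The resulting equivariant $\E$-linear map
$\bigvee\E\to\E'$ is an equivalence modulo $\m$, hence a
$\mathrm{K}(n)$-equivalence. The projections thus extend to equivariant
$\E$-linear maps $\E'\to\E$, which reduce to the coordinate functions on
$\FF'$. Any given unit of $\E'_0$ is sent to a unit by one of them.
\end{proof}

\begin{rmk}\label{groups}
Over an algebraically closed field, $\Gamma$ is determined by $n$, and
$\End(\Gamma)$ is the maximal order of a central division algebra of degree $n$
over $\QQ_p$. A finite $p$-subgroup of $\Aut(\Gamma)$ is cyclic, or else it is
$\mathrm{Q}_8$ with $p=2$ and $n\equiv2\bmod4$ \cite{Hewett,Bujard}. If
$\C_{p^m}$ occurs, with $m\geq1$, then $k=hp^{m-1}$ for an integer $h$, and its
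centralizer is a central division algebra of degree $h$ over
$\QQ_p(\zeta_{p^m})$. This centralizer has elements of every valuation in
$\frac1n\ZZ$, so the Skolem--Noether theorem shows that all embeddings of
$\C_{p^m}$ are conjugate in $\Aut(\Gamma)$. By Lemma~\ref{reduce}(b), the
orientable bundles and the periodicities for $\C_{p^m}$ therefore depend only
on $p$, $m$ and $n$.
\end{rmk}

\begin{defn}
Let $\mathfrak{a}(G)\subset R(G)$ be the additive subgroup of those $W$ for
which $\E\sm S^{W\otimes L}\simeq\E\sm S^W$ as $\E$-modules in
$(G\times\TT)$-spectra.
\end{defn}

\begin{ex}\label{twists}
The Thom spectrum of $d\gamma$ is $(S^{dL})_{h\TT}$. Hence an integer $d$ lies
in $\mathfrak{a}(G)$ exactly when $d\gamma$ is $\E^{hG}$-orientable. Moreover
$\rho\in\mathfrak{a}(G)$, since the norm of a complex orientation
$S^L\to\Sigma^2\E$ is a Thom class $S^{\rho\otimes L}\to\E\sm S^\rho$. Related
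twisted orientations appear in \cite{KW,HSW,CL}.
\end{ex}

\section{The $G$-action on the units of Morava $\E$-theory}

In this section we prove the upper bounds. We assume that $\FF$ is
algebraically closed and, until the last proof, that $G\subset\Aut(\Gamma)$ is
a finite $p$-group. Put
\[ Z\coloneqq\map(\bu,\Sigma\gl\E). \]
This is a $\ku$-module in $G$-spectra, so $[\Sp,Z]^G$ is a module over
$\ku^0(BG)=\mathrm{K}^0(BG)$ and hence over $R(G)$. It contains the class $J$
of the composite $\bu\to\Sigma\gl\Sp\to\Sigma\gl\E$.

\subsection{The chromatic filtration of $Z$}
Write $L_i$ for the $i$-th chromatic localization and $M_i$ for the fiber of
$L_i\to L_{i-1}$, with $L_{-1}=0$. We need three known results.

\begin{thm}\label{inputs}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{\cite[Theorem~4.11]{AHR}} If $R$ is an $L_n$-local
$\mathbb{E}_\infty$-ring, then the fiber of $\gl R\to L_n\gl R$ has no homotopy
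above degree $n$.
\item \textup{(Bousfield, Kuhn; see \cite{Kuhn})} For $i\geq1$, the functor
$L_{\mathrm{K}(i)}$ factors through the functor sending $X$ to the base point
component of $\Omega^\infty X$.
\item \textup{\cite[Corollary~8.13]{BSY}} For $\FF$ algebraically closed, there
is an $\mathbb{E}_\infty$-map $\MU\to\E$.
\end{enumerate}
\end{thm}

Subtracting $1$ identifies the base point components of $\Omega^\infty\gl\E$
and $\Omega^\infty\E$ equivariantly. So (b) gives an equivalence of $G$-spectra
$L_{\mathrm{K}(i)}\gl\E\simeq L_{\mathrm{K}(i)}\E$, as in \cite{Rezk}. Since
$M_i\simeq M_iL_{\mathrm{K}(i)}$ naturally \cite[Theorem~6.19]{HoSt}, we get
equivalences of $G$-spectra
\begin{equation}\label{layers}
M_i\gl\E\simeq M_i\E\qquad(i\geq1).
\end{equation}

\begin{lem}\label{trace}
Some $b\in B\coloneqq\pi_0(\E\sm\ku)$ satisfies $\sum_g gb=1$.
\end{lem}

\begin{proof}
Otherwise the sums $\sum_g gb$ form a proper ideal of $B^G$. As $B$ is integral
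over $B^G$, there is then a ring map $\phi$ from $B$ to a field with
$\sum_g\phi\circ g=0$. Evaluating at $1$ shows that the field has
characteristic $p$. Distinct ring maps to a field are linearly independent, so
$\phi\circ g=\phi$ for some $g\neq1$.

Choose a coordinate $x\in\E^0(\CP^\infty)$ and write $gx=\theta(x)$ with
$\theta\in\E_0[[x]]$. Modulo $\m$, the series $\theta$ is a nontrivial
automorphism of $\Gamma$. Multiplying the complex orientation of $\ku$ by $u$
gives a second coordinate $f(x)\in B[[x]]$. On this coordinate $g$ acts as
multiplication by $c=gu/u$. Thus
\[ c\,f(x)=(gf)(\theta(x)), \]
where $gf$ is obtained by applying $g$ to the coefficients. The product of the
translates of $c$ under $\langle g\rangle$ is $1$. So $\phi(c)$ is a root of
unity of $p$-power order, and hence $\phi(c)=1$. Applying $\phi$ to the
displayed equation and cancelling the invertible series $\phi f$ gives
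$(\phi\theta)(x)=x$. The kernel of $\phi$ on $\E_0$ lies in $\m$, so
$\theta(x)\equiv x$ modulo $\m$. This is a contradiction.
\end{proof}

\begin{prop}\label{vanishing}
A $G$-map $\Sp\to Z$ which factors through a $(2n+1)$-connective $G$-spectrum
is null.
\end{prop}

\begin{proof}
Let $X$ be the cofiber of $G_+\to S^0$, and put $X_q=X^{\sm q}$. In the
sequence
\[ \Sp=X_0\to X_1\to X_2\to\cdots, \]
the underlying spectrum of $X_q$ is a wedge of $q$-spheres, and every
underlying map is null. The fiber of $X_q\to X_{q+1}$ is $G_+\sm X_q$. If $T$
is $(2n+1)$-connective, then $[G_+\sm X_q,T]^G=[X_q,T]=0$ for $q\leq2n$. The
given map therefore extends to a $G$-map $f\colon X_{2n+1}\to Z$.

Put $Y_i=\map(\bu,\Sigma L_i\gl\E)$. The fiber of $Y_i\to Y_{i-1}$ is
$\map(\bu,\Sigma M_i\gl\E)$. It is rational for $i=0$, and by \eqref{layers} it
is an $\E\sm\ku$-module in $G$-spectra for $i\geq1$. In both cases it is weakly
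induced, by Lemmas~\ref{induced}(b) and~\ref{trace}.

We claim that any $G$-map $X_q\to Y_i$ with $q>i$ is null on $X_{q-i-1}$. This
is clear for $i=-1$. By induction, the restriction to $X_{q-i}$ lifts to the
fiber of $Y_i\to Y_{i-1}$. The lift is null on $X_{q-i-1}$ by
Lemma~\ref{induced}(a), which proves the claim.

Taking $i=n$, we see that the restriction of $f$ to $X_n$ lifts to the fiber of
$Z\to Y_n$. This fiber is $\map(\bu,\Sigma D)$, where $D$ has no homotopy above
degree $n$ by Theorem~\ref{inputs}(a). Since $\bu$ is $2$-connective,
$\map(\bu,\Sigma D)$ has no homotopy above degree $n-1$. But $X_n$ is
$n$-connective, so the lift is null.
\end{proof}

\subsection{The order of the $J$-homomorphism}

\begin{thm}\label{annihilator}
The class $J\in[\Sp,Z]^G$ is annihilated by $\rho$, and by $e(V)$ for every
representation $V$ of dimension $n$.
\end{thm}

\begin{proof}
An $\mathbb{E}_\infty$-map $\MU\to\E$ is a null-homotopy of the underlying map
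of $J$ \cite{ABGHR}, and one exists by Theorem~\ref{inputs}(c). As
$\rho=\tr(1)$ in $\ku^0(BG)$, the class $\rho J$ is the transfer of this
underlying map. It therefore vanishes.

The null-homotopy also shows that $J$ factors through the cofiber $X$ of
$G_+\to S^0$. The class $e(V)\colon\Sp\to\ku$ factors through the
$\mathrm{K}$-theory Thom class $S^V\to\ku$. Hence $e(V)J$ factors through
$S^V\sm X$, which is $(2n+1)$-connective, and Proposition~\ref{vanishing}
applies.
\end{proof}

\begin{cor}\label{periods}
If $\dim V=n$ and $W\in\widetilde R(G)$, then $e(V)W$ is a periodicity.
\end{cor}

\begin{proof}
An element $W$ of $\widetilde R(G)$ defines a $G$-map $\Sp\to\bu$, and
$J\circ W$ classifies the equivariant $\E$-module $\E\sm S^W$. Now
$J\circ(e(V)W)=(e(V)J)\circ W=0$.
\end{proof}

The first part of the next lemma is familiar from the $\mathrm{K}$-theory of
lens spaces.

\begin{lem}\label{ring}
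\leavevmode
\begin{enumerate}[(a)]
\item In $R(\C_{p^m})$ we have $p^{j+m-1}\in(\rho,(1-\lambda)^{j(p-1)})$ for
all $j,m\geq1$.
\item In $R(\mathrm{Q}_8)$ we have $2^{2j+1}\in(\rho,e(\mathbb{H})^j)$ for all
$j\geq1$, where $\mathbb{H}$ is the irreducible representation of dimension
$2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $s=\lambda-1$ and $y=s^{p-1}$, and work modulo $(\rho,y^j)$, so that
$s$ is nilpotent. We have
\[ 0=\rho=\sum_{r=1}^{p^m}\binom{p^m}{r}s^{r-1}. \]
The terms with $r$ prime to $p$ add up to $p^m$ times a unit. A term in which
$r$ has $p$-adic valuation $i\geq1$ is divisible by $p^{m-i}s^{p^i-1}$, hence
by $p^{m-i}y^i$. So the ideal $\mathfrak{q}=(p,y)$ satisfies
$\mathfrak{q}^m=y\,\mathfrak{q}^{m-1}$. Iterating gives
$\mathfrak{q}^{j+m-1}=y^j\mathfrak{q}^{m-1}=0$.

(b) The character of $\mathbb{H}$ is $-2$ on the element of order $2$ and $0$
on those of order $4$, and $e(\mathbb{H})=2-\mathbb{H}$. Thus
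\[ (2-\mathbb{H})^j\bigl(2^{j+1}+(2^j-1)\mathbb{H}\bigr) \]
has character $2^{2j+1}$ away from the identity. It therefore differs from
$2^{2j+1}$ by a multiple of $\rho$.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main3} and~\ref{main2}(a)]
Put $d=p^{k+m-1}$, and let $P$ be a Sylow $p$-subgroup of the finite group
$G\subset\Aut(\Gamma)$. Apply Theorem~\ref{annihilator} with $V=n\lambda$ if
$P$ is cyclic, and with $V=\frac n2\mathbb{H}$ if $P=\mathrm{Q}_8$. In the
second case $k=n$ and $m=2$. In both cases Lemma~\ref{ring} gives $dJ=0$ in
$[\Sp,Z]^P$.

Since $\tau_{\geq0}Z$ is $p$-local, restriction to $P$ is injective on
\[ [\Sp,Z]^G=[\bu,(\Sigma\gl\E)^{hG}]=[\bu,\Sigma\gl(\E^{hG})]. \]
So $dJ=0$ in this group too. A null-homotopy is an $\mathbb{E}_\infty$-map
$\MU[d]\to\E^{hG}$ \cite{ABGHR}, which proves Main Theorem~\ref{main3}. In
particular $d$ times the universal bundle over $\mathrm{BU}$ is orientable.
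Lemma~\ref{reduce} extends this last statement to all perfect fields and all
finite $G\subset\Aut(\FF,\Gamma)$.
\end{proof}

\section{A lower bound on the $\EO$-orientation order of $\gamma$}

In Section~\ref{sub:tate} we convert an orientation into a statement about
Euler classes. Sections~\ref{sub:coordinates} and~\ref{sub:gap} use this to
prove Main Theorem~\ref{main1} at odd primes. Section~\ref{sub:two} treats
periodicities and the prime $2$, and completes the proofs.

\subsection{Euler classes and the Tate construction for the circle}
\label{sub:tate}

\begin{prop}\label{euler}
Let $G\subset\Aut(\Gamma)$ be finite, and let $V$ be a representation with
$V-1\in\mathfrak{a}(G)$. Then $a_V\in[\Sp,\E\sm S^V]^G$ is a transfer.
\end{prop}

\begin{proof}
Let $M=\Sigma^{-2}\E\sm S^V$, with trivial $\TT$-action. By hypothesis
$\E\sm S^{V\otimes L}\simeq M\sm S^L$ as $(G\times\TT)$-spectra. So
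$a_{V\otimes L}$ defines a $G$-map $\Sp\to(M\sm S^L)^{h\TT}$. Its composite with
the forgetful map
\[ r\colon(M\sm S^L)^{h\TT}\longrightarrow\Sigma^2M \]
is $a_V$, up to an equivariant automorphism of $\Sigma^2M$. By
Lemma~\ref{induced}(a), it is enough to factor $r$ through a weakly induced
$G$-spectrum.

The cofiber sequence $\TT_+\to S^0\to S^L$ exhibits $r$ as the cofiber of
$M^{h\TT}\to(M\sm S^L)^{h\TT}$. It also shows that
$M^{t\TT}\simeq(M\sm S^L)^{t\TT}$. The norm cofiber sequences \cite{GM} then
give a map of cofiber sequences, natural in $M$:
\[
\begin{array}{ccccc}
M^{h\TT}&\longrightarrow&(M\sm S^L)^{h\TT}&\overset{r}{\longrightarrow}&\Sigma^2M\\[2pt]
\big\|&&\big\downarrow&&\big\downarrow\\[2pt]
M^{h\TT}&\longrightarrow&M^{t\TT}&\longrightarrow&\Sigma^2M\sm\CP^\infty_+.
\end{array}
\]
The right vertical map is the fiber of
$\Sigma^2M_{h\TT}\to\Sigma^2(M\sm S^L)_{h\TT}=\Sigma^2M\sm\CP^\infty$. It is
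thus the inclusion of the bottom cell, and $\CP^\infty_+\to S^0$ splits it
naturally. Hence $r$ factors $G$-equivariantly through $M^{t\TT}$. Since $M$ is
$\mathrm{K}(n)$-local, $r$ also factors through $L_{\mathrm{K}(n)}M^{t\TT}$.

This last spectrum is a module over $A=L_{\mathrm{K}(n)}\E^{t\TT}$, and
\[ \pi_0A=\bigl(\E_0[[x]][x^{-1}]\bigr)^\wedge_\m \]
is a local ring with residue field $\FF((x))$. The group $G$ acts faithfully on
this field, so some $b\in\pi_0A$ has $\sum_g gb$ a unit. We conclude by
Lemma~\ref{induced}(b).
\end{proof}

\begin{cor}\label{euler-Cp}
If $d\geq1$ and $d\gamma$ is $\E^{hG}$-orientable, then $a_{(d-1)\bar\rho}$ is
a transfer.
\end{cor}

\begin{proof}
By Example~\ref{twists}, $(d-1)\bar\rho-1=(d-1)\rho-d$ lies in
$\mathfrak{a}(G)$.
\end{proof}

\begin{lem}\label{truncate}
Let $V$ be a representation of $\C_p$ with no trivial summand, and let
$\ell\geq2\dim V$. Let $\eta\colon\Sp\to Y$ be a $\C_p$-map whose composite
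with $a_V\colon S^{-V}\to\Sp$ is a transfer. Then the class of $\eta$ in
$\pi_0(\tau_{\geq-\ell}Y)^{t\C_p}$ is zero.
\end{lem}

\begin{proof}
As $S^{-V}$ is $(-\ell)$-connective, maps from it to $Y$ lift uniquely to
$\tau_{\geq-\ell}Y$, both equivariantly and nonequivariantly. So the composite
$S^{-V}\to\Sp\to\tau_{\geq-\ell}Y$ is a transfer, and it induces zero on Tate
spectra. Its first map induces an equivalence on Tate spectra, because the unit
sphere of $V$ is a finite free $\C_p$-complex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{application}(b)]
By Main Theorem~\ref{main2}(a) and Corollary~\ref{euler-Cp}, the class
$a_{(p^k-1)\bar\rho}$ is a transfer. So the unit vanishes in
$(\tau_{\geq-\ell}\E)^{t\C_p}$ for $\ell=2(p-1)(p^k-1)$. This means that $1$ is
hit in the Tate spectral sequence by a differential of length at most $\ell+1$.
The spectral sequence is multiplicative, so its $(\ell+2)$-nd page is zero.
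\end{proof}

\subsection{The $\C_p$-action on $\E_*$}\label{sub:coordinates}
In this subsection and the next, $p$ is odd, $\FF$ is algebraically closed, and
$\zeta$ generates $\C_p\subset\Aut(\Gamma)$. The centralizer of $\zeta$ is a
division algebra of degree $k$ over $\QQ_p(\zeta)$, so it contains the
unramified extension of degree $k$. Hence $\Aut(\Gamma)$ has a cyclic subgroup
$\mu$ of order $p^k-1$ which commutes with $\zeta$. The kernel of the action of
$\Aut(\Gamma)$ on $\E_2/\m$ is its pro-$p$ Sylow subgroup. So $\mu$ acts
faithfully on $\E_2/\m$, and $\zeta$ acts trivially on $\E_*/\m$.

Averaging a complex orientation over $\mu$ and applying Quillen's idempotent
gives a $\mu$-invariant $p$-typical orientation $x\in\E^2(\CP^\infty)$. Let $F$
be its formal group law. Then $\zeta x=\theta(x)$ for a strict isomorphism
$\theta\colon F\to\zeta F$, and by \cite[A2.1.26]{Ravenel}
\[ \theta(x)=\sideset{}{^{\zeta F}}\sum_{i\geq0}t_ix^{p^i},\qquad
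t_0=1,\quad t_i\in\E_{2(p^i-1)}. \]
Each $t_i$ is $\mu$-invariant. Since $\zeta-1$ has valuation $1/(p-1)=k/n$, the
elements $t_1,\dots,t_{k-1}$ vanish modulo $\m$ and $t_k$ is a unit, as in
\cite[\S3]{BC}.

Let $I_i\subset\E_*$ be the ideal generated by all $\zeta^jt_l$ with
$1\leq l\leq i$. The relation $\zeta^p=1$ says that
$(\zeta^{p-1}\theta)\circ\dots\circ(\zeta\theta)\circ\theta$ is the identity
series. Its coefficient of $x^{p^i}$ gives
\begin{equation}\label{sum}
t_i+\zeta t_i+\dots+\zeta^{p-1}t_i\in I_{i-1}\qquad(i\geq1).
\end{equation}

Coordinates of the following kind go back to unpublished work of Hill, Hopkins
and Ravenel (see the discussion in \cite{HSW}). Compare \cite{BHSZ} at $p=2$,
and \cite{Kervaire} for $\C_9$ at height $6$. We include a proof.

\begin{lem}\label{parameters}
The ideal $\m\E_*$ is generated by the $n$ elements
\[ \zeta^jt_i\quad(1\leq i<k,\ 0\leq j\leq p-2),\qquad
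\zeta^jt_k-t_k\quad(1\leq j\leq p-1). \]
Up to powers of $u$, they therefore form a regular system of parameters of
$\E_0$.
\end{lem}

\begin{proof}
These elements generate an ideal $\mathfrak{b}\E_*$ with
$\mathfrak{b}\subset\m$. By \eqref{sum}, this ideal contains $I_{k-1}$ and
$pt_k$. So it is $\C_p$-stable and contains $p$.

Suppose that $\mathfrak{b}\neq\m$. Then $\m/(\mathfrak{b}+\m^2)$ is a nonzero
representation of $\C_p$ over $\FF$, so it has a trivial quotient of dimension
one. This gives a stable ideal $\mathfrak{c}\supset\mathfrak{b}$ such that
$\E_0/\mathfrak{c}\cong\FF[\epsilon]/\epsilon^2$ has trivial action. Write
$\zeta u=cu$ in $\E_*/\mathfrak{c}$. Then $c^p=1$, and $c^{p^k-1}=1$ because
the unit $t_k$ is invariant modulo $\mathfrak{c}$. So $c=1$, and $\zeta$ acts
trivially on $\E_*/\mathfrak{c}$.

Over this ring, $\theta$ is thus an automorphism of $F$ with $\theta^p=1$. Write
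$\theta=1+\pi$ in $\End(F)$, so that $\pi(x)=t_kx^{p^k}+\cdots$. Expanding
$(1+\pi)^p=1$ gives
\[ (p\alpha+\pi^{p-1})\circ\pi=0, \]
where $\alpha\in1+\pi\ZZ[\pi]$ is an automorphism. As the leading coefficient
of $\pi$ is a unit, it follows that $p\alpha=-\pi^{p-1}$. Hence $[p]_F(x)$ is
divisible by $x^{p^n}$ modulo $\mathfrak{c}$. But the coefficients of
$[p]_F(x)$ below $x^{p^n}$ generate $\m\E_*$. So $\mathfrak{c}=\m$, a
contradiction.
\end{proof}

\begin{notation}
Put $\Eb_*=\E_*/I_{k-1}$ and $\ell=|t_k|=2(p^k-1)$.
\end{notation}

\begin{lem}\label{quotient}
The ring $\Eb_0$ is a local domain, and $\Eb_*^{\,\mu}=\Eb_0[t_k^{\pm1}]$.
Moreover $\hat H^*(\C_p;\Eb_{-\ell})=0$, while $1\neq0$ in
$\hat H^0(\C_p;\Eb_0)$.
\end{lem}

\begin{proof}
By Lemma~\ref{parameters}, the ring $\Eb_0$ is complete regular local of
dimension $p-1$, with parameters $w_j=\zeta^jt_k/t_k-1$ for $1\leq j\leq p-1$.
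By \eqref{sum} there is a surjection
\[ \WW[[w_1,\dots,w_{p-1}]]/(p+w_1+\dots+w_{p-1})\longrightarrow\Eb_0. \]
Its source is a domain of dimension $p-1$, so it is an isomorphism. Thus $\mu$
acts trivially on $\Eb_0$, and it acts on $\Eb_2$ through a faithful character.
This identifies the invariants.

Let $Q$ be the degreewise completion of $\WW[s_0^{\pm1},\dots,s_{p-1}^{\pm1}]$
at the ideal generated by the differences $s_i-s_j$. Here each $s_j$ has degree
one, and $\zeta$ permutes the $s_j$ cyclically. Sending $s_j$ to $\zeta^jt_k$
identifies $\Eb_*^{\,\mu}$ with $Q/(s_0+\dots+s_{p-1})$. In particular, there is
an exact sequence of $\C_p$-modules
\[ 0\to Q_{-2}\to Q_{-1}\to\Eb_{-\ell}\to0. \]
The derivation $s_0\,\partial/\partial s_0$ extends to $Q$, and by Euler's
identity the sum of its $\C_p$-conjugates is multiplication by $i$ on $Q_i$.
Hence $i$ annihilates $\hat H^*(\C_p;Q_i)$. Since $p$ is odd, these groups
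vanish for $i=-1$ and $i=-2$. So $\hat H^*(\C_p;\Eb_{-\ell})=0$.

Finally, $\zeta$ acts trivially on the residue field of $\Eb_0$. Every sum
$\sum_j\zeta^jb$ therefore lies in the maximal ideal, and none equals $1$.
\end{proof}

\subsection{A gap in Tate cohomology}\label{sub:gap}
Rather than realize $\Eb_*$ equivariantly, we use a norm to build a spectrum
whose homotopy consists of finitely many shifted copies of it.

\begin{lem}\label{detector}
There is a map of $(\C_p\times\mu)$-spectra $\E\to\mathcal{N}$ with the
following property. The module $\pi_*\mathcal{N}$ has a finite equivariant
filtration whose quotients are
\[ \Sigma^{d(S)}\Eb_*,\qquad d(S)=\sum_{i\in S}(2p^i-1), \]
one for each subset $S\subset\{1,\dots,k-1\}$, and the copy for $S=\emptyset$
is the image of $\E_*$.
\end{lem}

\begin{proof}
As $|\mu|$ is prime to $p$, the $t_i$ are elements of $\pi_*\E^{h\mu}$. So
$C=\E/t_1\sm_\E\dots\sm_\E\E/t_{k-1}$ is an $\E$-module in $\mu$-spectra. Let
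\[ \mathcal{N}=\E\sm_{\E^{\sm\C_p}}C^{\sm\C_p}. \]
Its underlying $\E$-module is the smash product of the modules $\E/\zeta^jt_i$
for $1\leq i<k$ and $j\in\ZZ/p$. The cell filtration of $C$ induces an
equivariant spectral sequence converging to $\pi_*\mathcal{N}$. Its first page
is the Koszul complex
\[ \Lambda_{\E_*}(e_{i,j}),\qquad de_{i,j}=\zeta^jt_i,\qquad
\zeta e_{i,j}=e_{i,j+1}, \]
where $e_{i,j}$ is fixed by $\mu$ and has total degree $2p^i-1$.

By \eqref{sum} there are cycles $z_i$ which differ from $\sum_je_{i,j}$ by
linear combinations of the $e_{l,j}$ with $l<i$. Replace each basis element
$e_{i,p-1}$ by $z_i$. The boundaries of the remaining basis elements form a
regular sequence by Lemma~\ref{parameters}, so the homology is
$\Lambda_{\Eb_*}(z_1,\dots,z_{k-1})$. For $g\in\C_p\times\mu$, the cycle
$gz_i-z_i$ involves only the $e_{l,j}$ with $l<i$. The same calculation for the
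subcomplex they generate shows that it is homologous to a linear combination of
$z_1,\dots,z_{i-1}$. Ordering the monomials $\prod_{i\in S}z_i$ by
$\sum_{i\in S}2^i$ therefore filters the second page as required.

It remains to show that the spectral sequence collapses. A nonzero homogeneous
$y\in\E_*$ acts null-homotopically on the $\E$-module $\E/y$, since $\E/y$ has
even homotopy. So $I_{k-1}$ acts null-homotopically on the smash product of the
$\E/\zeta^jt_i$ with $0\leq j\leq p-2$, whose homotopy is $\Eb_*$. Smashing with
the other $k-1$ factors shows that $\pi_*\mathcal{N}$ is free of rank $2^{k-1}$
over the domain $\Eb_*$. The second page is free of the same rank, and a
nonzero differential would lower the rank.
\end{proof}

\begin{prop}\label{gap}
Let $V$ be a representation of $\C_p$ with no trivial summand and with
$\dim V\leq p^k-1$. Then $a_V\in[S^{-V},\E]^{\C_p}$ is not a transfer.
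\end{prop}

\begin{proof}
Let $Y=\mathcal{N}^{h\mu}$. Averaging over $\mu$ gives a $\C_p$-map
$\E\to\mathcal{N}\to Y$ which sends $1$ to $1$. Since $p$ is odd, every nonempty
$S$ satisfies
\[ 0<d(S)<\frac{2p^k}{p-1}\leq p^k<\ell. \]
By Lemmas~\ref{quotient} and~\ref{detector}, it follows that $\pi_0Y=\Eb_0$, and
that $\pi_iY$ is an iterated extension of copies of $\Eb_{-\ell}$ for
$-\ell\leq i<0$. These negative homotopy groups have no Tate cohomology, so
\[ (\tau_{\geq0}Y)^{t\C_p}\simeq(\tau_{\geq-\ell}Y)^{t\C_p}. \]
If $a_V$ were a transfer, the unit would vanish on the right by
Lemma~\ref{truncate}. On the left, however, it maps to the nonzero class
$1\in\hat H^0(\C_p;\Eb_0)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1} for odd $p$]
By Lemma~\ref{reduce} we may take $\FF$ algebraically closed. The order divides
$p^k$ by Main Theorem~\ref{main2}(a). If it divided $p^{k-1}$, then $a_V$ would
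be a transfer for $V=(p^{k-1}-1)\bar\rho$, by Corollary~\ref{euler-Cp}. Since
$\dim V=(p-1)(p^{k-1}-1)\leq p^k-1$, this contradicts Proposition~\ref{gap}.
\end{proof}

\subsection{Periodicities and the prime $2$}\label{sub:two}
Now let $p$ be any prime, let $G=\C_{p^m}\subset\Aut(\Gamma)$ with $m\geq1$, and
write $k=hp^{m-1}$. By Lemma~\ref{reduce}(b) we may assume that $\FF$ is
algebraically closed.

\begin{proof}[Proof of Corollary~\ref{application}(a)]
Lemma~\ref{ring}(a) with $j=k+1$ gives
$p^{k+m}\in(\rho,(1-\lambda)^{n+1})$. The ideal generated by $\rho$ is
$\ZZ\rho$, so comparing dimensions gives
\[ p^{k+m}-p^k\rho\in e(n\lambda)\,\widetilde R(G). \]
This element is a periodicity by Corollary~\ref{periods}. The norm of $u$ gives
$\E\sm S^\rho\simeq\E$. Hence $\Sigma^{2p^{k+m}}\E\simeq\E$ equivariantly.
\end{proof}

The next lemma trades the faithful character for one that factors through the
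quotient of order $p$.

\begin{lem}\label{relation}
If $p^{k+m-2}\gamma$ is $\E^{hG}$-orientable, then
$p^{h-1}(1-\lambda^{p^{m-1}})$ is a periodicity.
\end{lem}

\begin{proof}
Put $\delta_i=1-\lambda^{p^i}$ for $0\leq i<m$. Restricting the orientation to
the graph of $\lambda$ in $G\times\TT$ shows that $p^{k+m-2}\delta_0$ is a
periodicity. This settles the case $m=1$. For $m\geq2$ we show that
\[ W=p^{k+m-2}\delta_0-p^{h-1}\delta_{m-1} \]
is always a periodicity.

For $U\in\widetilde R(G)$ and $1\leq j\leq m$, let $c_j(U)$ be $p-1$ times the
average of the character of $U$ over the elements of order $p^j$. Put
$c=(c_1,\dots,c_m)$. Then
\[ c(\delta_i)=(\underbrace{0,\dots,0}_{i},p,p-1,\dots,p-1). \]
These vectors are independent. So the kernel of $c$ is spanned by the
differences $\lambda^r-\lambda^{ar}$ with $a$ prime to $p$. Such a difference
is a periodicity, because $z\mapsto z^a$ is an equivariant map
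$S^{\lambda^r}\to S^{\lambda^{ar}}$ of degree $a$. The image of $c$ is
\[ \Bigl\{x\in\ZZ^m:\ \sum_jp^{j-1}x_j\equiv0\bmod p^m\Bigr\}, \]
since it lies in this subgroup and both have index $p^m$ in $\ZZ^m$.

Let $V$ be the sum of $h$ copies of each faithful character of $G$. Then
$\dim V=n$, and the character of $e(V)$ has the value $q_j=p^{hp^{m-j}}$ on
every element of order $p^j$. Put $x_j=c_j(W)/q_j$. We have $q_1=p^k$ and
$q_m=p^h$, and $q_j$ divides $p^{k-1}$ for $j\geq2$. So the $x_j$ are integers,
with
\[ x_1=p^{m-1},\qquad x_j\equiv0\ \ (1<j<m),\qquad x_m\equiv-1
\pmod{p^{m-1}}. \]
It follows that $\sum_jp^{j-1}x_j\equiv0\bmod p^m$, so $x=c(U)$ for some
$U\in\widetilde R(G)$. Then $W-e(V)U$ lies in the kernel of $c$, and $e(V)U$ is
a periodicity by Corollary~\ref{periods}.
\end{proof}

Conjecture~\ref{conj} would therefore follow if
$p^{h-1}(1-\lambda^{p^{m-1}})$ were never a periodicity. At the prime $2$ this
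is a consequence of the following two results. In them, periodicities of real
representations are defined as for complex ones, and $\sigma$ is the real sign
representation.

\begin{thm}\label{two}
Let $p=2$.
\begin{enumerate}[(a)]
\item \textup{\cite[Theorem~B]{MSZ}} Let $G=\C_{2^m}$ with $m\geq2$, let
$n=2^{m-1}h$, and let $U\in RO(G/\C_2)$. Then $\dim U-U$ is a periodicity for
$G$ at height $n$ if and only if it is a periodicity for $G/\C_2$ at height
$n/2$.
\item \textup{\cite[Theorem~1.2]{HS}} In the $RO(\C_2)$-graded homotopy fixed
point spectral sequence at height $h$, the zero line in degree $2^h-2^h\sigma$
is $\E_0\cdot u_{2\sigma}^{2^{h-1}}$. The elements of $\E_0$ are permanent
cycles, and $u_{2\sigma}^{2^{h-1}}$ supports a nonzero $d_{2^{h+1}-1}$.
\end{enumerate}
\end{thm}

By Remark~\ref{groups}, the choice of formal group in these references does not
affect which representations are periodicities.

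\begin{proof}[Proof of Main Theorems~\ref{main1} and~\ref{main2}]
Let $p=2$ and $G=\C_{2^m}$, and suppose that $2^{k+m-2}\gamma$ is orientable.
By Lemma~\ref{relation}, $2^{h-1}(1-\lambda^{2^{m-1}})$ is a periodicity. Its
underlying real representation is $2^h-2^h\sigma$. Applying
Theorem~\ref{two}(a) $m-1$ times shows that this is a periodicity for $\C_2$ at
height $h$. So a unit multiple of $u_{2\sigma}^{2^{h-1}}$ is a permanent cycle,
which contradicts Theorem~\ref{two}(b). With the upper bound, we obtain
\[ \Theta(\gamma,\E^{h\C_{2^m}})=2^{k+m-1}. \]
The case $m=1$ completes the proof of Main Theorem~\ref{main1}.

Finally, let $p$ and $G$ be as in Main Theorem~\ref{main2}, whose part (a) has
been proved. The group $G\cap\Aut(\Gamma)$ contains $\C_p$ and $\C_{p^m}$, and
orientations restrict to subgroups. Restriction to $\C_p$ gives (b), and hence
(c) for $m=1$. Restriction to $\C_{2^m}$ gives (c) for $p=2$.
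\end{proof}

\end{document}
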